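\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\id}{\mathop{\mathrm{id}}\nolimits}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[Topological equivalence via a gradient inequality]
{Topological equivalence of complex polynomials via a gradient inequality}
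\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bodin and Tib\u ar: in a
continuous family of polynomials in $n\neq 3$ complex variables, with
isolated singularities in the affine space and at infinity, the
topological type is constant as soon as the degree, the Euler
characteristic of the general fibre and the number of atypical values
are. A whole neighbourhood of infinity is trivialised, in every
dimension, by one explicit vector field of linear growth.
\end{abstract}

\maketitle

\section{Introduction}

Call two polynomials $f,g:\Cc^n\to\Cc$ \emph{topologically equivalent}
when $g\circ\Phi=\Psi\circ f$ for some homeomorphisms $\Phi$ of $\Cc^n$
and $\Psi$ of $\Cc$. A polynomial is a locally trivial fibration away
from a finite set $\B$ of atypical values. Both $\#\B$ and the Euler
characteristic of the general fibre $G$ are invariants of the
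equivalence, and one may ask: \emph{do they detect every change of
topological type in a family?} A.~Bodin and M.~Tib\u ar gave the
following answer.

\begin{theorem}[{\cite[Theorem 1]{BT}}]\label{th:main}
Let $n\neq3$ and let $f_s:\Cc^n\to\Cc$, $s\in[0,1]$, be polynomials
whose coefficients are continuous in $s$. Suppose that every $f_s$ has
isolated singularities in the affine space and at infinity, and that
$\deg f_s$, $\chi(G(f_s))$ and $\#\B(f_s)$ are constant. Then $f_0$ is
topologically equivalent to $f_1$.
\end{theorem}

This is a global form of the $\mu$-constant theorem of L\^e and
Ramanujam \cite{LR}, which Timourian \cite{Tim} and King \cite{Ki}
strengthened to the topological triviality of the family of germs.
Bodin \cite{Bo} had treated special cases. The difficulty lies at
infinity. The proof in \cite{BT}, the only one known to us,
compactifies the family and adapts Timourian's proof to the resulting
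singular space. It uses Whitney stratifications, the Thom--Mather
isotopy theorem, Siebenmann's results on spaces of homeomorphisms and
bouquet theorems for singular Milnor fibres. It also applies the
h-cobordism theorem at the singularities at infinity and again between
large spheres.

We give a proof which needs none of this, nor the theorem of Timourian
and King. The point is that the trivialisation does not have to extend
to the compactification: a vector field on $\Cc^n$ can be integrated as
soon as it grows at most linearly. There are three steps.

\smallskip\noindent
{\em Step 1.} In a holomorphic family, the atypical values move
holomorphically and each atypical fibre keeps its Euler characteristic
(\S\ref{sec:rigid}). Holomorphic families suffice
(\S\ref{sec:constr}). This step is a shortened version of
\cite[\S\S3, 4, 6.6]{BT}, where the use of constructibility is
attributed to F.~Loray.

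\smallskip\noindent
{\em Step 2.} If $\chi(g_s^{-1}(0))$ is constant, then
\[
|\partial_s g_s(x)|\le C\,|x|\,|\grad g_s(x)|
\]
whenever $x$ is large and $g_s(x)$ is close to $0$ or to $\infty$
(\S\ref{sec:inf}). Our model is Parusi\'nski's proof \cite{Pa1} of
Malgrange's condition at the typical values of one polynomial. From it
we borrow the idea of combining ramified covers, the L\^e--Saito
criterion and curve selection; see also \cite[\S3]{Pa2}, and
\cite{Ti} for triviality at infinity of families of hypersurfaces.
What we add is that the inequality holds on all the fibres near an
\emph{atypical} one, where Malgrange's condition may fail.

\smallskip\noindent
{\em Step 3.} The inequality makes a gradient vector field of Kuo's
type \cite{Kuo} integrable. This gives the equivalence outside small
tubes around the affine critical points. The tubes are cones, so the
equivalence extends radially (\S\ref{sec:proof}). Conical structures of
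this kind go back to Milnor, Timourian and King. This is the only
place where $n\neq3$ is used; see Remark \ref{r:three}.

\section{Definitions and classical results}\label{sec:def}

Fix the degree $d\ge1$. For a polynomial $g$ of degree $d$, let
$X(g)\subset\Pp^n$ be the hypersurface defined by its homogenisation.
Let $X^\infty(g)$ be the hypersurface of the hyperplane at infinity
$H^\infty$ defined by the part of degree $d$ of $g$. Singular points
and Milnor numbers $\mu_p$ refer to these equations, and $\mu_p=0$
unless $p$ is a singular point. A singular point of $X(g)$ on
$H^\infty$ is also singular on $X^\infty(g)$.

\begin{definition}[\cite{BT}]
A polynomial $f$ of degree $d$ has \emph{isolated singularities in the
affine space and at infinity} if $f$ has finitely many critical points
and $X^\infty(f)$ has finitely many singular points. Equivalently, all
the $X(f-t)$ and $X^\infty(f-t)$, $t\in\Cc$, have isolated
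singularities. We write $\FF$ for the set of these polynomials.
\end{definition}

For $g\in\FF$ put
\[
N(g)=\sum_p\mu_p(X(g))+\sum_p\mu_p(X^\infty(g)).
\]
The Euler characteristic of a hypersurface of $\Pp^m$ with isolated
singularities is that of a smooth one of the same degree, plus
$(-1)^m\sum_p\mu_p$ \cite[Ch.~5, \S4]{Di}. Applying this to $X(g)$ and
$X^\infty(g)$ and subtracting, we get
\begin{equation}\label{eq:chi}
\chi(g^{-1}(0))=1+(-1)^{n-1}\big((d-1)^n-N(g)\big).
\end{equation}

For $f\in\FF$, let $\nu(f)$ be the value of $N(f-t)$ for general $t$.
By \eqref{eq:chi}, fixing $\chi(G(f))$ amounts to fixing $\nu(f)$. The
difference $N(f-t)-\nu(f)$ is the sum of the Milnor numbers of the
affine fibre $f^{-1}(t)$ and of the non-negative jumps of
$\mu_p(X(f-t))$ at the points $p\in H^\infty$. So the finite set
\[
\B(f)=\{t\in\Cc\mid N(f-t)\neq\nu(f)\}=\{t\in\Cc\mid N(f-t)>\nu(f)\}
\]
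contains the critical values, and it is the set $\B$ of
\cite[\S2]{BT}. It is known to be the set of atypical values
\cite{Pa1}; Remark \ref{r:malgrange} recovers this. Computing
$\chi(\Cc^n)=1$ along the fibres of $f$ gives
$1=\chi(G)+\sum_t\big(\chi(f^{-1}(t))-\chi(G)\big)$, that is,
\begin{equation}\label{eq:sum}
\sum_{c\in\B(f)}\big(N(f-c)-\nu(f)\big)=(d-1)^n-\nu(f).
\end{equation}
We fix integers $\nu$ and $r$ and set
\[
\St=\{f\in\FF\mid \nu(f)=\nu,\ \#\B(f)=r\}.
\]

A \emph{holomorphic family} is a family of polynomials of bounded
degree whose coefficients are holomorphic functions of $s\in\Delta$.
Here $\Delta\subset\Cc$ is a disk centred at $0$, which we shrink
freely. We write $\grad$ for the vector of partial derivatives in the
variables other than $s$. Closed balls, spheres and closed disks
centred at $0$ are denoted by $B_\epsilon$, $S_\epsilon$ and $D_\eta$.

We shall use three classical local results.

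\begin{theorem}\label{th:local}
Let $(h_s)$ be a holomorphic family on $\Cc^n$ such that $0$ is an
isolated critical point of $h_0$. Suppose that, for small $s$, all the
critical points of $h_s$ near $0$ lie on $h_s^{-1}(0)$.
\begin{enumerate}
\item\label{it:split} {\rm(Non-splitting \cite{La}, \cite{Le}.)} There
is only one such point $q(s)$. Hence it is holomorphic in $s$ and its
Milnor number is constant.
\item\label{it:LS} {\rm(L\^e--Saito \cite{LS}; see also
\cite[Theorem 1.1]{Gr}.)} There is a constant $C$ such that
$|\partial_sh_s|\le C|\grad h_s|$ near $(0,0)\in\Cc^n\times\Delta$.
\item\label{it:LR} {\rm(L\^e--Ramanujam \cite{LR}.)} Let $n\ne3$ and
$q(s)\equiv0$. If $\epsilon$ is a Milnor radius of $h_0$, if $s$ is
small, and if $\epsilon'<\epsilon$ is a Milnor radius of $h_s$, then
the cobordism $h_s^{-1}(0)\cap\{\epsilon'\le|x|\le\epsilon\}$ is
diffeomorphic to a product.
\end{enumerate}
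\end{theorem}

Part (\ref{it:LS}) is usually stated for $q(s)\equiv0$; translating by
$q(s)$ only adds $dh_s(q'(s))$ to $\partial_sh_s$.

Part (\ref{it:LR}) is a step in the proof of \cite[Theorem 2.1]{LR}, so
we recall the argument. For $n=1$ the cobordism is empty. Otherwise,
for small $t\neq0$, it is diffeomorphic to $A=F\setminus\mathring F'$,
where $F=h_s^{-1}(t)\cap B_\epsilon$ and $F'=F\cap B_{\epsilon'}$ are
diffeomorphic to the Milnor fibres of $h_0$ and $h_s$. These are
homotopically bouquets of the same number of $(n-1)$-spheres. By Morse
theory for $|x|^2$, the manifold $A$ is built on $\partial F'$ with
handles of index $\le n-1$. So $H_*(A,\partial F')=H_*(F,F')$ is free,
concentrated in degree $n-1$, and of rank $0$. For $n=2$ this makes
$A$ a union of annuli. For $n\ge4$ both boundaries are simply connected
\cite[Theorem 5.2]{Mi}, and so is $A$, being built on $\partial F$ with
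handles of index $\ge3$. The h-cobordism theorem applies.

\section{Rigidity of the atypical fibres}\label{sec:rigid}

\begin{lemma}\label{l:count}
Let $g_0\in\FF$. For $g\in\FF$ near $g_0$, the number $N(g)$ is the
order at $u=0$ of a monic polynomial $Q_g(u)$ of degree $N(g_0)$ whose
coefficients are holomorphic in $g$. In particular $N(g)\le N(g_0)$.
If equality holds, the Milnor numbers of $X(g)$ near a singular point
$p$ of $X(g_0)$ add up to $\mu_p(X(g_0))$, and likewise for
$X^\infty$.
\end{lemma}

\begin{proof}
Take a small ball, in an affine chart of $\Pp^n$, around each singular
point $p$ of $X(g_0)$. In this ball the local equation of $X(g)$ has
$\mu_p(X(g_0))$ critical points, counted with their Milnor numbers. Do
the same for $X^\infty$ in $H^\infty$. Let $Q_g$ be the monic
polynomial whose roots are the $N(g_0)$ critical values so obtained.
Its coefficients are symmetric functions on the fibres of finite
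branched coverings, so they are holomorphic in $g$. For $g$ near $g_0$
the balls contain all the singular points of $X(g)$ and $X^\infty(g)$,
and these are exactly the critical points with value $0$. All the
assertions follow.
\end{proof}

\begin{proposition}\label{p:rigid}
Let $(f_s)$ be a holomorphic family in $\St$. For small $s$ we have
$\B(f_s)=\{c_1(s),\dots,c_r(s)\}$, where each $c_i$ is holomorphic and
$N(f_s-c_i(s))$ is constant.
\end{proposition}

\begin{proof}
Let $c\in\B(f_0)$. Apply Lemma \ref{l:count} to $g_0=f_0-c$, and let
$a(s,t)$ be the coefficient of $u^\nu$ in $Q_{f_s-t}$. Since
$N(f_s-t)\ge\nu$, the holomorphic function $a$ vanishes, near $(0,c)$,
exactly when $t\in\B(f_s)$. By Rouch\'e's theorem $\B(f_s)$ has a point
near $c$. This holds for each of the $r$ points $c$, and $\#\B(f_s)=r$.
So there is exactly one point $c_i(s)$ near each of them, and no other.
As the only zero of $a(s,\cdot)$ near $c$, it is holomorphic in $s$ by
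the residue formula.

Finally $N(f_s-c_i(s))\le N(f_0-c_i(0))$ for every $i$, by Lemma
\ref{l:count}. By \eqref{eq:sum} the two sides have the same sum over
$i$, so they are equal.
\end{proof}

\section{Reduction to holomorphic families}\label{sec:constr}

\begin{proposition}\label{p:reduce}
Suppose that, in every holomorphic family in $\St$, the polynomial
$f_s$ is topologically equivalent to $f_0$ for all small $s$. Then the
topological type is constant on every connected subset of $\St$.
\end{proposition}

\begin{proof}
The set $\FF$ is constructible, by Chevalley's theorem on the dimension
of fibres. A morphism of complex varieties is a locally trivial
fibration over a dense Zariski open set \cite[Corollaire 5.1]{Ve}. By
induction on the dimension of the base, $g\mapsto\chi(g^{-1}(0))$ is
therefore a constructible function, and by \eqref{eq:chi} so is $N$.
Now $\St$ is the set of $f\in\FF$ such that $N(f-t)\neq\nu$ for exactly
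$r$ values of $t$. By Chevalley's theorem again, it is a finite union
of irreducible locally closed sets $S_i$.

Let $f\in\St\cap\overline{S_i}$ and $g\in S_i$ be distinct. They lie on
an irreducible algebraic curve $\Gamma\subset\overline{S_i}$
\cite[\S6, Lemma]{Mu}, and $\Gamma\setminus S_i$ is finite. So the
preimage of $\Gamma\cap\St$ in the normalisation of $\Gamma$ is a
connected Riemann surface. By hypothesis the topological type is
locally constant on it, hence $f$ and $g$ are equivalent. The type is
thus constant on each $\St\cap\overline{S_i}$. These sets form a finite
closed cover of $\St$, so the type is locally constant on $\St$.
\end{proof}

\section{A gradient inequality at infinity}\label{sec:inf}

In this section $n$ is arbitrary.

\begin{theorem}\label{th:inf}
Let $(g_s)$ be a holomorphic family in $\FF$ with $N(g_s)$ constant.
There is $C>1$ such that, for $|x|>C$ and $|s|<1/C$:
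\begin{enumerate}
\item\label{it:a} $x$ is not a singular point of $g_s^{-1}(0)$;
\item\label{it:b} if $|g_s(x)|<1/C$ or $|g_s(x)|>C$, then
$|\partial_sg_s(x)|\le C\,|x|\,|\grad g_s(x)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $H^\infty$ is compact, we may work near one point
$p\in H^\infty$, say in the chart $y_0=1/x_n$, $y_i=x_i/x_n$ for
$0<i<n$. Put $y'=(y_1,\dots,y_{n-1})$ and
$\partial_i=\partial/\partial y_i$, and regard $g=g_s(x)$ as a function
of $(y,s)$. The equation of $X(g_s)$ is the holomorphic function
$h=y_0^dg$. Set
\[
L=(y_0\partial_0,\partial_1,\dots,\partial_{n-1}).
\]
We have $y_0\partial_0=-\sum_jx_j\,\partial/\partial x_j$, and
$\partial_i=x_n\,\partial/\partial x_i$ for $i>0$. Hence
\begin{equation}\label{eq:L}
|Lg|\le2\,|x|\,|\grad g_s(x)|.
\end{equation}

\noindent
{\bf Step 1.} We prove (\ref{it:a}), and we show that for every integer
$k\ge2$ there are a constant $C_k$ and a neighbourhood of $(p,0)$ on
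which, for $y_0\neq0$,
\begin{equation}\label{eq:k}
|\partial_sg|\le C_k\,|y_0|^{-1/k}\big(|g|+|Lg|\big).
\end{equation}
Since $Lh=y_0^d\big(Lg+(d\cdot g,0,\dots,0)\big)$, it is enough to
prove \eqref{eq:k} with $h$ in place of $g$. If $p$ is not a singular
point of $X^\infty(g_0)$, then $|h|+|Lh|$ does not vanish at $(p,0)$
and both claims are clear. Otherwise consider
\[
\hat h_s(z,y')=h(z^k,y',s),\qquad
\grad\hat h_s=(kz^{k-1}\partial_0h,\partial_1h,\dots,\partial_{n-1}h).
\]
The singular points of $\hat h_s^{-1}(0)$ with $z\neq0$ are the $k$
preimages of each affine singular point of $X(g_s)$, and they have the
same Milnor number as that point. Those with $z=0$ are the singular
points $q$ of $X^\infty(g_s)$. By additivity of intersection numbers
over the factors $z^{k-1}$ and $\partial_0h$, their Milnor number is
\[
(k-1)\,\mu_q(X^\infty(g_s))+k\,\mu_q(X(g_s)).
\]
So the Milnor numbers of $\hat h_s^{-1}(0)$ near $p$ add up to
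\[
(k-1)\sum_{q\text{ near }p}\mu_q(X^\infty(g_s))
+k\sum_{q\text{ near }p}\mu_q(X(g_s)).
\]
By Lemma \ref{l:count} this sum is independent of $s$, so it equals the
Milnor number of $\hat h_0$ at $p$. Therefore all the critical points
of $\hat h_s$ near $p$ lie on $\hat h_s^{-1}(0)$.

By Theorem \ref{th:local}(\ref{it:split}) there is only one such point.
An affine singular point of $X(g_s)$ near $p$ would give $k$ of them,
which proves (\ref{it:a}). Theorem \ref{th:local}(\ref{it:LS}) for
$\hat h_s$ gives \eqref{eq:k} for $h$, because
$|z^{k-1}\partial_0h|=|y_0|^{-1/k}|y_0\partial_0h|$.

\smallskip\noindent
{\bf Step 2.} Suppose that (\ref{it:b}) fails in every neighbourhood of
$p$ and for every $C$. By \eqref{eq:L}, the point $(p,0,0)$ is then in
the closure of the set of $(y,s,\delta)$ with $y_0\ne0$, $\delta>0$ and
\[
|Lg|<\delta\,|\partial_sg|,\qquad
\big(\,|g|<\delta\ \text{ or }\ \delta|g|>1\,\big).
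\]
This set is semi-analytic, as one sees on multiplying by $|y_0|^d$ and
squaring. The curve selection lemma gives a real analytic arc
$(y(u),s(u))$, equal to $(p,0)$ at $u=0$, on which $y_0\neq0$ and
$\partial_sg\neq0$ for $u>0$, and on which, as $u\to0$,
\[
|Lg|/|\partial_sg|\to0,\qquad g\to0\ \text{ or }\ g\to\infty.
\]
On this arc all our functions are Laurent series in $u$. Let $m$ be the
order of $\partial_sg$. The components of $Lg$ have order $\ge m+1$. In
the identity
\[
u\,\frac{dg}{du}=\frac{u\dot y_0}{y_0}\;y_0\partial_0g
+\sum_{0<i<n}u\dot y_i\,\partial_ig+u\dot s\,\partial_sg
\]
the factor $u\dot y_0/y_0$ is bounded, so every term on the right has
order $\ge m+1$. Since $g$ tends to $0$ or to $\infty$, it has the same
order as $u\,dg/du$. Thus $\ord g\ge m+1$ as well. Comparing orders in
\eqref{eq:k}, we find
\[
m\ge m+1-\frac{\ord y_0}{k}.
\]
The arc does not depend on $k$, and any $k>\ord y_0$ gives a
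contradiction.
\end{proof}

\begin{remark}\label{r:malgrange}
Let $f\in\FF$ and $t\notin\B(f)$. For $g_s=f-t-s$ the theorem gives
Malgrange's condition: $|x|\,|\grad f|\ge1/C$ for $x$ large and $f(x)$
near $t$. The field $\overline{\grad f}/|\grad f|^2$ then has linear
growth and trivialises $f$ near $t$. At the points of $\B(f)$, on the
other hand, the Euler characteristic of the fibre jumps. So $\B(f)$ is
indeed the set of atypical values.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

The family of Theorem \ref{th:main} is a path in $\St$, for suitable
$d$, $\nu$ and $r$. By Proposition \ref{p:reduce} it is enough to take
a holomorphic family $(f_s)$ in $\St$ and to show that $f_s$ is
equivalent to $f_0$ for small $s$. Let $c_1(s),\dots,c_r(s)$ be as in
Proposition \ref{p:rigid}.

\subsection{The neighbourhood of infinity}

Choose smooth functions $\beta_i$ on $\Cc$, with disjoint compact
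supports, such that $\beta_i=1$ near $c_i(0)$. The target will be moved
by the vector field
\[
\theta(t,s)=\sum_i\beta_i(t)\,c_i'(s).
\]
We claim that there is $C$ such that, for all large $x$ and small $s$,
\begin{equation}\label{eq:growth}
|\partial_sf_s(x)-\theta(f_s(x),s)|\le C\,|x|\,|\grad f_s(x)|.
\end{equation}
By compactness of $\Cc\cup\{\infty\}$, it suffices to prove this for
$f_s(x)$ near a given $t\in\Cc\cup\{\infty\}$. We apply Theorem
\ref{th:inf}(\ref{it:b}) to the following families, in which $N$ is
constant by Proposition \ref{p:rigid}.
\begin{itemize}
\item If $t=c_i(0)$, take $f_s-c_i(s)$. Its $s$-derivative is
$\partial_sf_s-\theta$ on the region considered.
\item If $t\in\Cc\setminus\B(f_0)$, take both $f_s-t$ and $f_s-t-s$,
and write
$\partial_sf_s-\theta=(1-\theta)\,\partial_sf_s+\theta\,(\partial_sf_s-1)$.
\item If $t=\infty$, then $\theta=0$ near $t$. Take $f_s-t_0$ for any
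$t_0\notin\B(f_0)$.
\end{itemize}

\subsection{The affine tubes}\label{ss:tubes}

A critical point of $f_s$ is a singular point of some
$f_s^{-1}(c_i(s))$. By Theorem \ref{th:inf}(\ref{it:a}) these points
stay in a bounded set, so they are close to critical points of $f_0$.
Those close to a given critical point of $f_0$ all have the same value
$c_i(s)$, and Theorem \ref{th:local} applies to $f_s-c_i(s)$. Hence the
critical points of $f_s$ form finitely many disjoint holomorphic
sections $q(s)$.

For each of these sections put
\[
c(s)=f_s(q(s)),\quad h_s(x)=f_s(q(s)+x)-c(s),\quad
T_s=B_\epsilon\cap h_s^{-1}(D_\eta).
\]
We choose a small Milnor radius $\epsilon$ of $h_0$, then $\eta$, and
then $\Delta$, so that for all $s\in\Delta$:
\begin{itemize}
\item the balls $q(s)+B_\epsilon$ are pairwise disjoint;
\item the fibres $h_s^{-1}(t)$, $t\in D_\eta$, are transversal to
$S_\epsilon$;
\item $|c(s)-c(0)|<\eta$, and $\theta(t,s)=c'(s)$ for
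$|t-c(0)|\le2\eta$.
\end{itemize}
The boundary $\partial T_s$ consists of the \emph{spherical face}
$|x|=\epsilon$ and the face $|h_s|=\eta$.

\begin{lemma}\label{l:cone}
Let $n\neq3$. For each small $s$ there is a continuous map
$\kappa_s:\partial T_s\times[0,1]\to T_s$ such that
\[
\kappa_s(x,1)=x,\qquad\kappa_s(x,0)=0,\qquad
h_s(\kappa_s(x,\lambda))=\lambda\,h_s(x),
\]
and which induces a homeomorphism from the cone over $\partial T_s$
onto $T_s$.
\end{lemma}

\begin{proof}
We drop the index $s$ and put $Z=h^{-1}(0)\cap B_\epsilon$. By Theorem
\ref{th:local}(\ref{it:LR}) there is a smooth real function $\rho$ on
$B_\epsilon$, equal to $|x|^2$ near $S_\epsilon$ and on a small ball
$B_{2\delta}$, whose restriction to $Z\setminus\{0\}$ has no critical
point. We construct a smooth vector field $w$ on $T\setminus\{0\}$ such
that
\[
dh(w)=-h\ \text{ everywhere},\qquad
d\rho(w)<0\ \text{ on }Z\cup S_\epsilon\cup B_\delta,\qquad
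|w|\le|x|\ \text{ on }Z.
\]
These conditions are convex, so local solutions suffice. Near a point
of $Z\setminus\{0\}$ or of the spherical face, $(h,\rho)$ is a
submersion to $\Cc\times\Rr$. There we apply a smooth right inverse of
its differential to $(-h,-a)$, with $a>0$ small. On
$B_{2\delta}\setminus Z$, for $\delta$ small, \cite[Lemma 5.9]{Mi}
provides a field on which $dh/h$ is real and positive and $d|x|^2$ is
positive; we take the appropriate negative multiple. Near any other
point only the first condition is imposed, and $dh\neq0$.

The field $w$ points strictly inwards along both faces of $T$. No
trajectory reaches $0$ in finite time, by the first condition off $Z$
and by the third on $Z$. So the flow $\varphi_\tau$ is defined on
$T\setminus\{0\}$ for all $\tau\ge0$, and
$h\circ\varphi_\tau=e^{-\tau}h$.

Moreover $\varphi_\tau\to0$ uniformly as $\tau\to\infty$. Indeed, let
$0<\delta'\le\delta$. By compactness there is $b>0$ such that
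$d\rho(w)\le-b$ on $\{x\in T\mid |x|\ge\delta',\ |h|\le b\}$. After a
bounded time every trajectory satisfies $|h|\le b$. As $\rho$ is
bounded, after a further bounded time it has entered $B_{\delta'}$,
which it cannot leave.

Followed backwards, a trajectory stays away from $0$, and by this
uniform convergence it cannot remain in $T$ for ever. So it meets
$\partial T$, and only once since $w$ points inwards. Hence
$\kappa(x,e^{-\tau})=\varphi_\tau(x)$ and $\kappa(x,0)=0$ define a
continuous bijection from the compact cone onto $T$.
\end{proof}

\subsection{The trivialising vector field}

Away from the critical points define
\[
v=\big(\theta(f_s,s)-\partial_sf_s\big)\,
\frac{\overline{\grad f_s}}{|\grad f_s|^2}.
\]
By \eqref{eq:growth} we have $|v|\le C|x|$ for large $x$, and by
construction
\begin{equation}\label{eq:lift}
\partial_sf_s+df_s(v)=\theta(f_s,s).
\end{equation}
We modify $v$ twice near each tube $q(s)+T_s$. Near the spherical face,
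the complex linear forms $df_s$ and $\langle\,\cdot\,,x-q(s)\rangle$
are independent, by transversality. Adding a field which lies in
$\ker df_s$ and is supported near this face, we arrange that
\begin{equation}\label{eq:tangent}
\langle v-q'(s),\,x-q(s)\rangle=0
\end{equation}
on a neighbourhood of the face. Then we cut $v$ off near $q(s)$, in the
interior of the tube. Now $v$ is smooth on $\Cc^n\times\Delta$ and of
linear growth, and \eqref{eq:lift} holds on a neighbourhood of the
complement of the open tubes.

Fix $\sigma\in\Delta$, put $s=\tau\sigma$, and integrate
\[
\frac{dx}{d\tau}=\sigma\,v(x,s),\qquad
\frac{dt}{d\tau}=\sigma\,\theta(t,s)
\]
from $\tau=0$ to $\tau=1$. By linear growth no solution escapes to
infinity, in either direction of time. We obtain diffeomorphisms $\Phi$
of $\Cc^n$ and $\Psi$ of $\Cc$.

By \eqref{eq:lift}, the function $f_s-c(s)$ is a first integral near
the boundary of a tube. By \eqref{eq:tangent}, so is $|x-q(s)|$ near
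its spherical face. Trajectories therefore neither enter nor leave the
tubes or their boundaries, and $\Phi$ maps $q(0)+T_0$ onto
$q(\sigma)+T_\sigma$. Outside the open tubes, \eqref{eq:lift} gives
\begin{equation}\label{eq:equiv}
f_\sigma\circ\Phi=\Psi\circ f_0.
\end{equation}

\subsection{Extension to the tubes}

On the disk $c(0)+D_\eta$, the map $\Psi$ is the translation by
$c(\sigma)-c(0)$. In coordinates centred at $q(0)$ and $q(\sigma)$,
equation \eqref{eq:equiv} on a tube thus reads
$h_\sigma\circ\Phi=h_0$, and it holds on $\partial T_0$. We replace
$\Phi$ on $T_0$ by
\[
\kappa_0(x,\lambda)\longmapsto\kappa_\sigma(\Phi(x),\lambda),
\qquad x\in\partial T_0,\quad\lambda\in[0,1].
\]
By Lemma \ref{l:cone} this is a homeomorphism $T_0\to T_\sigma$ which
agrees with $\Phi$ on $\partial T_0$, and
\[
h_\sigma\big(\kappa_\sigma(\Phi(x),\lambda)\big)
=\lambda\,h_\sigma(\Phi(x))=\lambda\,h_0(x)
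=h_0\big(\kappa_0(x,\lambda)\big).
\]
Doing this in each tube, we get a homeomorphism of $\Cc^n$ which
satisfies \eqref{eq:equiv} everywhere. Theorem \ref{th:main} is
proved. \qed

\begin{remark}\label{r:three}
The hypothesis $n\neq3$ served only in Lemma \ref{l:cone}, and only for
$s\neq0$, since $\rho=|x|^2$ works for $s=0$. So the singularities at
infinity impose no restriction on the dimension. For instance, Theorem
\ref{th:main} also holds for $n=3$ if the $f_s$ have no critical
points: replace $\St$ by its constructible subset of such polynomials.

For general families in three variables, what remains is a local
question: is there a homeomorphism $T_0\to T_s$ which carries $h_0$ to
$h_s$? It would transport $\kappa_0$ to $\kappa_s$. The corresponding
statement for germs, namely the topological triviality of
$\mu$-constant families in $\Cc^3$, is the main theorem of the recent
preprint \cite{OA}. We have not used that result.
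\end{remark}

\end{document}
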